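\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of simplicity and interior location of spikes for a superlinear plasma problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\begin{abstract}
\noindent Cosentino and Malizia showed that the spikes of a superlinear Grad--Shafranov type problem neither cluster nor approach the boundary. We give a short proof of both facts, with no blow-up at intermediate scales and no Green's function asymptotics. A virial identity excludes clusters, and an $L^2$ bound on the normal derivative excludes boundary spikes. The proof needs only a bound on the mass, so the convexity or energy assumption can be dropped.
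\end{abstract}}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge3$, be a smooth bounded domain, and let $1<p<p_N:=\frac{N}{N-2}$. For $\lambda>0$, the problem
\[
-\Delta\psi=[\alpha+\lambda\psi]_+^p\ \text{ in }\Omega,\qquad \psi=0\ \text{ on }\partial\Omega,\qquad \int_\Omega[\alpha+\lambda\psi]_+^p=1,
\]
with unknowns $\alpha\in\R$ and $\psi\in C^{2,\beta}(\overline\Omega)$, is a model for the equilibrium of a confined plasma; see \cite{Tem75,BB80}. For $\alpha<0$ one sets $v=\lambda\psi/|\alpha|$, and the singular limit is described by sequences of solutions of
\begin{equation}\label{eq:main}
\begin{cases}
-\Delta v_n=\mu_n[v_n-1]_+^p&\text{in }\Omega,\\
v_n=0&\text{on }\partial\Omega,\\
\mu_n=\lambda_n|\alpha_n|^{p-1}\to+\infty,\\
\int_\Omega|\alpha_n|^p[v_n-1]_+^p=1.
\end{cases}
\end{equation}
Solutions made of \emph{spikes}, that is, of copies of a fixed radial profile shrunk to the scale $\eps_n:=\mu_n^{-1/2}$, were studied in \cite{FW98,Wei01}. Bartolucci, Jevnikar and Wu \cite[Theorem 1.13]{BJW25} proved that, along a subsequence, $v_n$ consists of finitely many spikes if
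\begin{equation}\label{eq:mass}
\mu_n^{N/2}\int_\Omega[v_n-1]_+^p\le C_0
\end{equation}
and, in addition,
\begin{equation}\label{eq:extra}
\Omega\text{ is convex}\qquad\text{or}\qquad \mu_n^{N/2}\int_\Omega[v_n-1]_+^{p+1}\le C_1 .
\end{equation}
They left open whether several spikes can converge to the same point and whether, in a nonconvex domain, a spike can converge to the boundary. Under \eqref{eq:mass} and \eqref{eq:extra}, Cosentino and Malizia \cite{CM25} answered both questions in the negative. We give a short proof of their two theorems, without assuming \eqref{eq:extra}. The terminology is recalled in Section \ref{sec:prel}.

\begin{theorem}\label{thm:simple}
Let $v_n$ solve \eqref{eq:main} and satisfy \eqref{eq:mass}. Then, up to a subsequence, $v_n$ is a spike sequence, and each of its interior spike points is simple.
\end{theorem}

The second theorem concerns the boundary.

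\begin{theorem}\label{thm:boundary}
Let $v_n$ solve \eqref{eq:main} and satisfy \eqref{eq:mass}. Then its spike set $\Sigma$ is contained in $\Omega$. In fact, $\inf_n\dist(\{v_n>1\},\partial\Omega)>0$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] The proof in \cite{CM25}, the only earlier one we know, starts from \cite[Theorem 1.13]{BJW25}. It rescales by the least distance between spikes, or by the least distance to the boundary. It then proves $C^1$ convergence to a sum of Green's functions of $\R^N$ or of a half-space, and shows that the limit configuration cannot satisfy the Pohozaev balance conditions. Sections \ref{sec:simple} and \ref{sec:boundary} replace that whole argument.

\item[(b)] A reader who takes \cite[Theorem 1.13]{BJW25} as the starting point, as in \cite{CM25}, may skip Lemma \ref{lem:cover} and Section \ref{sec:profile}. They make the proof independent of that theorem and remove \eqref{eq:extra}. Indeed, Lemma \ref{lem:cover} shows that $v_n$ is uniformly bounded, so the energy bound in \eqref{eq:extra} follows from \eqref{eq:mass}.

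\item[(c)] The tools are classical. Balance under translations is also what drives \cite{CM25}. The virial argument is the usual proof that mutually attracting masses have no equilibrium, and the symmetrization in it is standard for vortices \cite{MP94}. The $L^2$ control of a normal derivative by a Pohozaev-type identity goes back to Rellich \cite{Rel40}. It was applied to harmonic measure in \cite{JK80}, and it serves to keep Ginzburg--Landau vortices off the boundary in \cite{BBH94}, where coverings like that of Lemma \ref{lem:cover} also appear. Pohozaev identities at a boundary point exclude boundary blow-up in \cite{RW08,LWZ12}, but it is noted in \cite{CM25} that their method gives no contradiction for \eqref{eq:main}. We use a constant vector field transversal to $\partial\Omega$, so that the boundary term has a sign.
\end{itemize}
\end{remark}

We now describe the proofs. Put
\[
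u_n:=\eps_n^{2-N}v_n,\qquad \rho_n:=\eps_n^{-N}[v_n-1]_+^p,\qquad\text{so that}\qquad -\Delta u_n=\rho_n,\quad \int_\Omega\rho_n\le C_0 .
\]
Since $\rho_n$ is a function of $u_n$, the force $\int\rho_n\nabla u_n$ on each spike is exactly zero. For a cluster at an interior point, we multiply each force by the position of its spike and add. The interaction of each pair then has the same sign and diverges, while the rest is bounded. At a boundary point, the vanishing of the force bounds $\partial_\nu u_n$ in $L^2$ of the nearby boundary. A spike converging to that point would instead concentrate a fixed amount of flux there.

Section \ref{sec:prel} contains the definitions and two lemmas. Simplicity is proved in Section \ref{sec:simple}, and Theorem \ref{thm:boundary} in Section \ref{sec:boundary}. Section \ref{sec:profile} identifies the profile of the spikes, which completes Theorem \ref{thm:simple}.

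\section{Preliminaries}\label{sec:prel}

Throughout, $v_n$ solves \eqref{eq:main} and satisfies \eqref{eq:mass}, and $C$ denotes constants independent of $n$. The plasma region is $P_n:=\{v_n>1\}\Subset\Omega$. The integral constraint in \eqref{eq:main} is used only to ensure that $P_n\neq\emptyset$. We extend $\rho_n$ and $\rho_n\nabla u_n$ by zero outside $\Omega$.

Let $U$ be the unique positive solution of $-\Delta U=U^p$ in $B_1(0)$ with zero boundary values; it is radial \cite{GNN79}. The model spike is
\[
w_0(y):=\begin{cases}1+R_0^{\frac2{1-p}}U(|y|/R_0)&|y|\le R_0,\\ (R_0/|y|)^{N-2}&|y|\ge R_0,\end{cases}
\qquad R_0:=\Big(\frac{-U'(1)}{N-2}\Big)^{\frac{p-1}2},
\]
and its mass is $M_{p,0}:=\int_{\R^N}[w_0-1]_+^p$. The next two definitions come from \cite{BJW25}, in the form used in \cite[Section 2]{CM25}.

\begin{definition}
The \emph{spike set} $\Sigma$ consists of the points $z\in\overline\Omega$ for which there are $x_n\to z$ and $\sigma>0$ with $v_n(x_n)\ge1+\sigma$ and $\dist(x_n,\partial\Omega)/\eps_n\to+\infty$. Its elements are the \emph{spike points}. (The local mass bound also required in \cite{CM25} follows from \eqref{eq:mass}.)
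\end{definition}

\begin{definition}\label{def:spike}
We call $v_n$ a \emph{spike sequence} if there are $Z\ge1$ sequences $x_{i,n}\to z_i$ with $\Sigma=\{z_1,\dots,z_Z\}$, repetitions allowed, and numbers $R_n\to+\infty$ and $\sigma>0$, such that the following hold for large $n$. Here $D_{i,n}:=B_{2R_n\eps_n}(x_{i,n})$ and $w_{i,n}(y):=v_n(x_{i,n}+\eps_ny)$.
\begin{itemize}
\item[(i)] $R_n\eps_n\to0$, $B_{4R_n\eps_n}(x_{i,n})\Subset\Omega$, and the balls $D_{i,n}$ are pairwise disjoint.
\item[(ii)] $v_n(x_{i,n})$ is the maximum of $v_n$ on $\overline\Omega\setminus\bigcup_{j\ne i}D_{j,n}$, and it is at least $1+\sigma$.
\item[(iii)] $\|w_{i,n}-w_0\|_{C^2(B_{2R_n}(0))}\to0$ and $P_n\Subset\bigcup_iB_{2R_0\eps_n}(x_{i,n})$.
\item[(iv)] $v_n\le C_r\eps_n^{N-2}$ outside $\bigcup_iB_r(z_i)$ for each $r>0$, and $v_n\le CR_n^{2-N}$ outside $\bigcup_iD_{i,n}$.
\item[(v)] $\int_{B_{R_n\eps_n}(x_{i,n})}\rho_n\to M_{p,0}$, and $\rho_n\rightharpoonup M_{p,0}\sum_i\delta_{z_i}$ as measures on $\overline\Omega$.
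\end{itemize}
A spike point $z$ is \emph{simple} if $z_i=z$ for exactly one index $i$.
\end{definition}

Our arguments need only a small part of this structure.

\begin{definition}
A \emph{cover} consists of constants $R,m>0$ and $Z\ge1$ sequences $x_{i,n}\in P_n$, with $x_{i,n}\to z_i\in\overline\Omega$, such that the balls $B_{i,n}:=B_{R\eps_n}(x_{i,n})$ satisfy, for large $n$,
\begin{equation}\label{eq:cover}
P_n\subset\bigcup_{i=1}^ZB_{i,n},\qquad \int_{B_{i,n}}\rho_n\ge m,\qquad \frac{|x_{i,n}-x_{j,n}|}{\eps_n}\to+\infty\quad(i\ne j).
\end{equation}
We write $S:=\{z_1,\dots,z_Z\}$.
\end{definition}

By (i), (iii) and (v), the points $x_{i,n}$ of any spike sequence form a cover, with $R=2R_0$ and $m=M_{p,0}/2$.

Let $\Gamma(x)=C_N|x|^{2-N}$ be the fundamental solution of $-\Delta$. The maximum principle and \eqref{eq:mass} give
\begin{equation}\label{eq:newton}
0\le u_n(x)\le(\Gamma*\rho_n)(x)\le C\dist(x,P_n)^{2-N}\qquad\text{for }x\in\overline\Omega .
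\end{equation}

\begin{lemma}\label{lem:balance}
Given a cover, for large $n$ we have
\begin{equation}\label{eq:balance}
\int_{B_{i,n}}\rho_n\nabla u_n=0,\qquad i=1,\dots,Z .
\end{equation}
Moreover, $\nabla u_n$ is uniformly bounded on each compact subset of $\overline\Omega\setminus S$.
\end{lemma}

\begin{proof}
We have $\rho_n\nabla u_n=\nabla\Phi_n$, where $\Phi_n:=\frac{\eps_n^{2-2N}}{p+1}[v_n-1]_+^{p+1}\in C^1_c(\Omega)$. For large $n$ the balls in \eqref{eq:cover} have disjoint closures, so $\Phi_n=0$ on $\partial B_{i,n}$. This gives \eqref{eq:balance}.

Near a compact subset of $\overline\Omega\setminus S$, and for large $n$, the function $u_n$ is harmonic, vanishes on $\partial\Omega$, and is uniformly bounded by \eqref{eq:newton}. The interior and boundary gradient estimates for harmonic functions give the second claim.
\end{proof}

\begin{lemma}\label{lem:cover}
The sequence $v_n$ is bounded in $L^\infty(\Omega)$, and a subsequence admits a cover.
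\end{lemma}

\begin{proof}
Let $V_n:=\max v_n>1$, so that $\rho_n\le\eps_n^{-N}V_n^p$. For $0<t\le L$, split the convolution in \eqref{eq:newton} at the distances $t\eps_n$ and $L\eps_n$ from $x$. This gives
\begin{equation}\label{eq:split}
v_n(x)\le A\Big(t^2V_n^p+t^{2-N}\int_{B_{L\eps_n}(x)}\rho_n+L^{2-N}\Big),\qquad A=A(N,C_0).
\end{equation}
The choice $t=L=V_n^{-p/N}$ yields $V_n\le CV_n^{p/p_N}$. Since $p<p_N$, the sequence $V_n$ is bounded.

Now fix $t$ small and $L$ large, so that $A(t^2V_n^p+L^{2-N})\le\frac12$ for all $n$. Then \eqref{eq:split} gives
\[
\int_{B_{L\eps_n}(x)}\rho_n\ge m:=\frac{t^{N-2}}{2A}\qquad\text{for every }x\in P_n .
\]
Hence a set of points of $P_n$ at mutual distances at least $2L\eps_n$ has at most $C_0/m$ elements. Take a maximal such set. The balls of radius $2L\eps_n$ about its points cover $P_n$.

Along a subsequence, the number of points is constant, the points converge, and each mutual distance divided by $\eps_n$ is either bounded or tends to $+\infty$. Call two of these sequences of points equivalent if the ratio is bounded. Keeping one from each class and taking $R\ge2L$ large enough, we obtain \eqref{eq:cover}.
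\end{proof}

\section{Simplicity at interior points}\label{sec:simple}

The simplicity assertion of Theorem \ref{thm:simple} is a special case of the following.

\begin{proposition}\label{prop:simple}
Given a cover and $z\in S\cap\Omega$, the set $I:=\{i: z_i=z\}$ has exactly one element.
\end{proposition}

\begin{proof}
\emph{Step 1: the field outside the cluster.} Fix $r>0$ such that $\overline{B_{2r}(z)}$ lies in $\Omega$ and contains no other point of $S$. For large $n$, the balls $B_{i,n}$ with $i\in I$ lie in $B_{r/2}(z)$, and the others lie outside $B_{2r}(z)$. The function
\[
h_n:=u_n-\Gamma*\big(\rho_n\mathbf 1_{B_r(z)}\big)
\]
is harmonic in $B_r(z)$. It is uniformly bounded on $\partial B_r(z)$ by \eqref{eq:newton}, so $|\nabla h_n|\le C$ in $B_{r/2}(z)$.

\emph{Step 2: the virial identity.} For $i,j\in I$ put
\[
F_{ij}:=\int_{B_{i,n}}\int_{B_{j,n}}\frac{x-y}{|x-y|^N}\,\rho_n(x)\rho_n(y)\,dy\,dx .
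\]
These integrals converge absolutely, and $F_{ij}=-F_{ji}$. In particular $F_{ii}=0$. By \eqref{eq:balance} and Step 1,
\[
(N-2)C_N\sum_{j\in I}F_{ij}=\int_{B_{i,n}}\rho_n\nabla h_n=O(1),\qquad i\in I .
\]
Take the scalar product with $x_{i,n}-z$ and sum over $i\in I$. By antisymmetry,
\begin{equation}\label{eq:virial}
\sum_{i,j\in I,\ i<j}(x_{i,n}-x_{j,n})\cdot F_{ij}\longrightarrow0 .
\end{equation}

Let $i\neq j$ in $I$ and $d:=|x_{i,n}-x_{j,n}|$, so that $d\to0$. For $x\in B_{i,n}$, $y\in B_{j,n}$ and large $n$, the vector $x-y$ differs from $x_{i,n}-x_{j,n}$ by at most $2R\eps_n\le d/2$. Thus $(x_{i,n}-x_{j,n})\cdot(x-y)\ge d^2/2$ and $|x-y|\le2d$. It follows that
\[
(x_{i,n}-x_{j,n})\cdot F_{ij}\ge2^{-N-1}m^2d^{2-N}\longrightarrow+\infty .
\]
Every term in \eqref{eq:virial} therefore tends to $+\infty$, so the sum must be empty.
\end{proof}

\section{Absence of boundary spike points}\label{sec:boundary}

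We denote by $\nu$ the outer unit normal to $\partial\Omega$.

\begin{proposition}\label{prop:boundary}
For every cover, $S\subset\Omega$.
\end{proposition}

\begin{proof}
Suppose that $z:=z_1\in\partial\Omega$, and let $e:=\nu(z)$. Fix $r>0$ so small that $\overline{B_r(z)}\cap S=\{z\}$, the set $D:=\Omega\cap B_r(z)$ is Lipschitz, and $e\cdot\nu\ge\frac12$ on $\partial\Omega\cap B_r(z)$.

\emph{Step 1: the normal derivative is bounded in $L^2$.} The vector field
\[
T_n:=(e\cdot\nabla u_n)\nabla u_n-\tfrac12|\nabla u_n|^2e
\]
satisfies $\operatorname{div}T_n=-\rho_n\,e\cdot\nabla u_n$. For large $n$, each $B_{i,n}$ lies either inside or outside $B_r(z)$. Hence, by \eqref{eq:balance}, the flux of $T_n$ through $\partial D$ is zero.

The flux through $\Omega\cap\partial B_r(z)$ is uniformly bounded by Lemma \ref{lem:balance}. On $\partial\Omega\cap B_r(z)$ we have $\nabla u_n=(\partial_\nu u_n)\nu$, so
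\[
T_n\cdot\nu=\tfrac12(\partial_\nu u_n)^2\,e\cdot\nu\ge\tfrac14(\partial_\nu u_n)^2 .
\]
Therefore
\begin{equation}\label{eq:rellich}
\int_{\partial\Omega\cap B_r(z)}(\partial_\nu u_n)^2\,d\sigma\le C .
\end{equation}

\emph{Step 2: the flux of $\nabla u_n$ concentrates at $z$.} For $0<s<r$, choose a smooth function $g:\partial\Omega\to[0,1]$ supported in $B_s(z)$, with $g(z)=1$. Let $\varphi\ge0$ be its harmonic extension to $\overline\Omega$. By Green's formula, the Cauchy--Schwarz inequality and \eqref{eq:rellich},
\[
\int_\Omega\rho_n\varphi=-\int_{\partial\Omega}g\,\partial_\nu u_n\,d\sigma\le Cs^{\frac{N-1}2},
\]
with $C$ independent of $n$ and $s$. The balls $B_{1,n}$ shrink to $z$ and carry mass at least $m$, and $\varphi$ is continuous with $\varphi(z)=1$. Hence the lower limit of the left-hand side is at least $m$. Thus $m\le Cs^{(N-1)/2}$ for all $s\in(0,r)$, which is impossible.
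\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
Each $P_n$ has positive distance from $\partial\Omega$. If these distances tended to zero along a subsequence, a further subsequence would admit a cover by Lemma \ref{lem:cover}, and this cover would have $S\cap\partial\Omega\ne\emptyset$. That contradicts Proposition \ref{prop:boundary}. Since each spike point is a limit of points of $P_n$, we conclude that $\Sigma\subset\Omega$.
\end{proof}

\section{Profile of the spikes}\label{sec:profile}

It remains to show that a subsequence of $v_n$ is a spike sequence. In \cite{CM25} this is quoted from \cite{BJW25}, under \eqref{eq:extra}. With the two propositions available, it follows from compactness and the known uniqueness of $w_0$, which we recall first.

The symmetry theorem of Li and Ni \cite{LN93} says the following. If $f\in C^1([0,\infty))$, $f(0)=0$ and $f'\le0$ near $0$, then every positive $C^2$ solution of $-\Delta w=f(w)$ in $\R^N$ tending to $0$ at infinity is radial and strictly decreasing about some point. It implies that $w_0$ is the only solution of
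\begin{equation}\label{eq:limit}
-\Delta w=[w-1]_+^p\ \text{ in }\R^N,\qquad w>0,\qquad \lim_{|y|\to\infty}w(y)=0,\qquad w(0)=\max w>1 .
\end{equation}
Indeed, $\{w>1\}$ is then a ball $B_s(0)$. Inside it $w=1+s^{2/(1-p)}U(|y|/s)$, and outside it $w=(s/|y|)^{N-2}$. Matching the derivatives at $|y|=s$ gives $s=R_0$.

\begin{proof}[End of the proof of Theorem \ref{thm:simple}]
Take a subsequence with a cover. By Propositions \ref{prop:simple} and \ref{prop:boundary}, the points $z_1,\dots,z_Z$ are distinct and lie in $\Omega$. Replace $x_{i,n}$ by a maximum point of $v_n$ in $\overline{B_{i,n}}$, and $R$ by $2R$. The new balls contain the old ones, so we still have a cover. Since $v_n\le1$ outside $P_n$, the point $x_{i,n}$ now maximizes $v_n$ on $\overline\Omega\setminus\bigcup_{j\ne i}B_{j,n}$.

The functions $w_{i,n}(y)=v_n(x_{i,n}+\eps_ny)$ solve $-\Delta w=[w-1]_+^p$ on domains exhausting $\R^N$, and they are uniformly bounded by Lemma \ref{lem:cover}. By interior elliptic estimates, a subsequence converges in $C^2_{loc}(\R^N)$ to a solution $w\ge0$ with $w(0)=\max w$. From \eqref{eq:cover} and \eqref{eq:newton} we get
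\[
\int_{B_R(0)}[w-1]_+^p\ge m,\qquad w(y)\le C(|y|-R)^{2-N}\quad\text{for }|y|>R .
\]
So $w(0)>1$ and $w$ tends to $0$ at infinity. Also $w>0$ by the strong maximum principle. Thus $w$ solves \eqref{eq:limit}, and $w=w_0$.

In particular $v_n(x_{i,n})\to w_0(0)>1$, so $S\subset\Sigma$ after finitely many terms are discarded. The reverse inclusion follows from \eqref{eq:cover}. Choose $R_n\to+\infty$ so slowly that $R_n\eps_n\to0$ and $\|w_{i,n}-w_0\|_{C^2(B_{2R_n}(0))}\to0$ for every $i$. Then (i) and (ii) of Definition \ref{def:spike} hold. Since $w_0\le(2/3)^{N-2}<1$ for $|y|\ge\frac32R_0$, we have
\[
P_n\subset\bigcup_iB_{\frac32R_0\eps_n}(x_{i,n})\qquad\text{for large }n,
\]
which completes (iii). Finally, (iv) follows from this inclusion and \eqref{eq:newton}, and (v) follows from (iii) by a change of variables. Hence the subsequence is a spike sequence, and its spike points are interior and simple.
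\end{proof}

\end{document}
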